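\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Stability of periodic waves without oscillation theory]
{Stability of periodic traveling waves \\ for fractional KdV equations \\ without oscillation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{stability; periodic traveling waves; fractional dispersion; nondegeneracy}
\subjclass[2020]{35B35, 35Q53, 35B10}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hur and Johnson on the orbital stability of periodic, local constrained minimizers for Korteweg-de Vries equations with fractional dispersion of order $1/3<\alpha\leq 2$. We determine the kernel of the linearized operator by means of a single test function. This replaces the extension to a half strip and the count of nodal domains.
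\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We are concerned with periodic traveling waves of the Korteweg-de Vries (KdV) equation with fractional dispersion
\begin{equation}\label{E:KdV}
u_t-\Lambda^\alpha u_x+(u^2)_x=0.
\end{equation}
The unknown $u=u(x,t)$ is real and $T$-periodic in $x$, subscripts stand for partial derivatives, and $\Lambda^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$, where $1/3<\alpha\leq2$. The KdV and Benjamin-Ono equations are the cases $\alpha=2$ and $\alpha=1$.

The profile of a wave of speed $c$ solves
\begin{equation}\label{E:profile}
\Lambda^\alpha u-u^2+cu+a=0,
\end{equation}
where $a$ is a constant of integration. It is a critical point of the energy at fixed momentum and mass, with Lagrange multipliers $c$ and $a$. The principle that constrained minimizers are stable goes back to Benjamin \cite{Ben} and was made systematic in \cite{GSS}. Hur and Johnson \cite[Theorem~4.1]{HJ} established it for periodic waves of \eqref{E:KdV}. Their theorem says that a local constrained minimizer is orbitally stable, with a bound linear in the size of the perturbation, if the Jacobian of the mass and the momentum with respect to $(a,c)$ does not vanish. Our purpose is to give a simpler proof.

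The difficulty is to find the kernel of the linearization of \eqref{E:profile}. In \cite{HJ} this is done by adapting the oscillation theory of Frank and Lenzmann \cite{FL}. An eigenfunction is extended to a half strip as the solution of a degenerate elliptic problem (see \cite{CS}), Courant's theorem bounds the number of nodal domains of the extension, and the Jordan curve theorem turns this into a bound on the number of sign changes. That bound was generalized in \cite{HJM}, and the later stability analyses \cite{HS, NLP} also rest on it.

\

We shall show in Section~\ref{S:nondegeneracy} that sign changes need not be counted at all. Given an even element of the kernel with mean zero, we subtract a suitable affine function of the profile and cut off the result at one of its zeros. The function obtained is tangent to the constraints, and integration by parts shows that the second variation is negative on it. This is impossible at a minimizer.

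The facts about the profile that this requires are proved in Section~\ref{S:symmetry} from one Perron-Frobenius lemma. No rearrangement is used, so the proof applies to minimizers that are merely local. In Section~\ref{S:stability} we conclude with a penalized Lyapunov functional, a known device which makes the index formula and the comparison with neighboring waves in \cite{HJ} unnecessary. Beyond standard facts about Sobolev spaces and compact operators, the only result we quote is the scalar identity \eqref{E:Kato}. The cases $\alpha<2$ and $\alpha=2$ are treated together.

\section{Symmetry of local constrained minimizers}\label{S:symmetry}

The scaling $u\mapsto\lambda^\alpha u(\lambda x,\lambda^{\alpha+1}t)$ multiplies $c$, $a$ and the functionals below by positive constants, so we take $T=2\pi$ in all proofs. We work in the energy space $X=H^{\alpha/2}_{per}([0,T])$, with
\[
\|f\|_X^2=(f,f)_X=\int_0^T(f^2+|\Lambda^{\alpha/2}f|^2)\,dx.
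\]
It embeds in $L^3$, and compactly in $L^2$. The bracket $\langle\cdot\,,\cdot\rangle$ denotes the $L^2$ inner product over a period, or the duality that extends it, and $\perp$ refers to this bracket. The energy, the momentum and the mass are
\[
H(u)=\int_0^T\Big(\frac12|\Lambda^{\alpha/2}u|^2-\frac13u^3\Big)dx,\qquad
P(u)=\int_0^T\frac12u^2\,dx,\qquad M(u)=\int_0^Tu\,dx.
\]

\begin{remark}[Solutions and norms]\label{R:solutions}\rm
By a \emph{solution} of \eqref{E:KdV} we mean a distributional solution which is continuous in time with values in $X$ and conserves $H$, $P$ and $M$. We call \eqref{E:KdV} \emph{well-posed} in $X$ if each datum gives rise to a unique solution, for a time bounded below in terms of its norm. See \cite{Mol, MV} for the Cauchy theory when $\alpha\geq1$.

In \cite{HJ} the letter $X$ denotes a subspace of the energy space in which well-posedness is assumed, and $H^\beta_{per}$ with $\beta>3/2$ is suggested. But \cite[Lemma~4.2]{HJ} bounds $\|\cdot\|_X^2$ by the second variation, which is possible only for the energy norm. We therefore measure stability in that norm, as is done in \cite{HS, NLP}, and make no claim about stronger norms. Smoother solutions are covered as a special case.
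\end{remark}

Let $u\in X$ solve \eqref{E:profile}, and set
\[
E=H+cP+aM\qquad\text{and}\qquad L=\delta^2E(u)=\Lambda^\alpha+c-2u.
\]
Then
\begin{equation}\label{E:Taylor}
E(u+f)-E(u)=\frac12\langle Lf,f\rangle-\frac13\int_0^Tf^3\,dx\qquad\text{for all }f\in X.
\end{equation}
We call $u$ a \emph{local constrained minimizer} if $H(w)\geq H(u)$ for all $w\in X$ near $u$ with $P(w)=P(u)$ and $M(w)=M(u)$. If such a $u$ is not constant, then
\begin{equation}\label{E:min}
\langle Lf,f\rangle\geq0\qquad\text{for all $f\in X$ with $f\perp1,u$}.
\end{equation}
To see this, let $\bar u$ be the mean of $u$, scale $f$ so that $\|f\|_{L^2}=\|u-\bar u\|_{L^2}$, and apply \eqref{E:Taylor} along the curve $\bar u+(u-\bar u)\cos s+f\sin s$, on which $P$ and $M$ are constant. Minimality will be used only through \eqref{E:min}.

\begin{proposition}[Regularity, symmetry and shape]\label{P:shape}
Let $1/3<\alpha\leq2$ and let $u$ be a nonconstant, local constrained minimizer. Then $u$ is smooth. After a translation, $u$ is even, $u_x$ spans the odd part of $\ker L$, and
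\begin{equation}\label{E:shape}
-u_x(x)/x\quad\text{is positive and nonincreasing on $(0,\pi)$.}
\end{equation}
In particular $u_{xx}(0)<0$.
\end{proposition}

For global minimizers, evenness and monotonicity follow by rearrangement; see \cite{HJ, CCM}. We obtain them from the second variation instead, in the spirit of Pacella and Weth \cite{PW}.

Let $G_\lambda=(\lambda^2-\partial_x^2)^{-1}$ on periodic functions, where $\lambda>0$. We identify odd and even functions with their restrictions to $(0,\pi)$. On these two classes $G_\lambda$ has the symmetric integral kernels given, for $0<x<y<\pi$, by
\begin{equation}\label{E:Green}
\frac{\sinh\lambda x\,\sinh\lambda(\pi-y)}{\lambda\sinh\lambda\pi}\quad\text{(odd)},\qquad
\frac{\cosh\lambda x\,\cosh\lambda(\pi-y)}{\lambda\sinh\lambda\pi}\quad\text{(even)}.
\end{equation}
For $0<\alpha<2$ and $\gamma>0$, Kato's formula \cite{Kato} reads
\begin{equation}\label{E:Kato}
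\frac1{|\xi|^\alpha+\gamma}=\frac{2\sin(\pi\alpha/2)}{\pi}\int_0^\infty
\frac{\lambda^{1+\alpha}}{\gamma^2+2\gamma\lambda^\alpha\cos(\pi\alpha/2)+\lambda^{2\alpha}}\,
\frac{d\lambda}{\lambda^2+\xi^2}.
\end{equation}
Hence, for $0<\alpha\leq2$, there is a positive measure $\mu_\gamma$ on $(0,\infty)$ such that
\begin{equation}\label{E:mixture}
(\Lambda^\alpha+\gamma)^{-1}=\int_0^\infty G_\lambda\,d\mu_\gamma(\lambda).
\end{equation}
When $\alpha=2$ it is the unit mass at $\sqrt\gamma$. The integral converges in operator norm, because $\|G_\lambda\|=\lambda^{-2}$ and $\int\lambda^{-2}d\mu_\gamma=1/\gamma$.

\begin{lemma}[Odd ground states]\label{L:PF}
Let $q$ be smooth, even and periodic. Suppose that $\Lambda^\alpha+q$ is nonnegative on odd functions and annihilates an odd function $g\not\equiv0$. Then $g$ spans the odd part of the kernel and, up to sign, $g>0$ almost everywhere in $(0,\pi)$. If moreover $q$ is nondecreasing on $(0,\pi)$, then $|g(x)|/x$ is nonincreasing there.
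\end{lemma}

\begin{proof}
Fix $\gamma>\max|q|$ and put $\omega=\gamma-q$. The operator $S\psi=(\Lambda^\alpha+\gamma)^{-1}(\omega\psi)$ on odd functions is compact, self-adjoint and positive definite in $L^2((0,\pi),\omega\,dx)$. The equation $S\psi=\sigma\psi$ means $(\Lambda^\alpha+q)\psi=(\sigma^{-1}-1)\omega\psi$. So the largest eigenvalue of $S$ is $1$, and its eigenspace is the odd part of the kernel. By \eqref{E:Green} and \eqref{E:mixture}, $S$ has a strictly positive integral kernel. If $\psi$ changes sign in $(0,\pi)$, then $|\psi|$ has a larger Rayleigh quotient than $\psi$. Thus every nonzero $\psi=S\psi$ has one strict sign almost everywhere, and no two such functions are orthogonal. This proves the first assertion.

Let $\mathcal C$ be the cone of $\psi\in L^2(0,\pi)$ such that $\psi(x)/x$ is nonnegative and nonincreasing. It is the closed convex cone generated by the functions $x\mathbf 1_{(0,R)}$, $0<R\leq\pi$. The function $\psi=G_\lambda(x\mathbf 1_{(0,R)})$ is continuous, vanishes at $0$ and $\pi$, and satisfies $0\leq\psi\leq x/\lambda^2$ by the maximum principle. Therefore
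\[
\psi=x/\lambda^2-A\sinh\lambda x\ \text{ on }(0,R),\qquad \psi=B\sinh\lambda(\pi-x)\ \text{ on }(R,\pi)
\]
with $A,B\geq0$, and $\psi\in\mathcal C$. Hence every $G_\lambda$ preserves $\mathcal C$. If $q$ is nondecreasing, so does multiplication by $\omega$, and then so does $S$. The iterates $S^nx\in\mathcal C$ converge to a positive multiple of $|g|$, whence $|g|\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:shape}]
If $u\in H^s_{per}$ with $s\geq\alpha/2$, the Sobolev product law gives $u^2\in H^r_{per}$ for all $r<\min(s,2s-\frac12)$, and \eqref{E:profile} gives $u\in H^{r+\alpha}_{per}$. Since $s+\alpha-\frac12\geq\frac12(3\alpha-1)>0$, each such step gains a fixed amount of regularity. Thus $u$ is smooth.

Translate so that $u\perp\sin x$, and split $u=u_e+u_o$ into its even and odd parts. Let $L_e=\Lambda^\alpha+c-2u_e$. The odd part of \eqref{E:profile} reads $L_eu_o=0$, and the quadratic forms of $L$ and $L_e$ agree on odd functions. Given an odd $g\in X$, choose $s\in\mathbb R$ so that $f=g-su_o\perp u_o$. Then $f\perp1,u$, and \eqref{E:min} yields
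\[
\langle L_eg,g\rangle=\langle L_ef,f\rangle=\langle Lf,f\rangle\geq0.
\]
If $u_o\not\equiv0$, it has one sign in $(0,\pi)$ by Lemma~\ref{L:PF}, contrary to $u_o\perp\sin x$. So $u$ is even and $L=L_e$.

Since $Lu_x=0$, the lemma now shows that $u_x$ spans the odd part of $\ker L$ and has one sign in $(0,\pi)$. Translating by $\pi$ if necessary, we have $u_x<0$ almost everywhere in $(0,\pi)$. Then $c-2u$ increases there, and the last part of the lemma gives \eqref{E:shape}.
\end{proof}

\section{Nondegeneracy of the linearized operator}\label{S:nondegeneracy}

In this section $u$ is a nonconstant, local constrained minimizer, translated as in Proposition~\ref{P:shape}.

\begin{proposition}[Nondegeneracy]\label{P:nondegeneracy}
Let $1/3<\alpha\leq2$. If $v\in X$ satisfies $Lv=0$ and $v\perp1$, then $v$ is a multiple of $u_x$.
\end{proposition}

If $u$ belongs to a family of solutions that is differentiable in $a$, then $Lu_a=-1$ and the condition $v\perp1$ is automatic. We then recover \cite[Proposition~3.1]{HJ}. Natali, Le and Pelinovsky \cite{NLP} pointed out that for small $\alpha$ the branch of waves has a fold, where such differentiability fails and the kernel is larger.

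Some alternatives to oscillation theory are known. The total positivity method of \cite{AN} applies to waves whose Fourier coefficients are known explicitly. On the line, Fall and Weth \cite{FW} exploited cancellations particular to the quadratic nonlinearity. Also on the line, Jiang, Zeng and Zhou \cite{JZZ} used convexity along an interpolation of level sets, which for this nonlinearity covers $2/3\leq\alpha<2$ and shows that $L$ has exactly one negative eigenvalue. In the periodic problem $L$ may have two; see \cite{NLP}. Our argument needs no count of eigenvalues. From \cite{HJ} we retain the observation that $v$ is orthogonal to $1$, $u$ and $u^2$.

\

For a smooth even function $h$ and $0\leq r\leq\pi$, define
\[
V_h(r)=\int_0^rh\,dx,\qquad W_h(r)=\int_0^rV_h\,|u_x|\,dx=\int_0^rh(x)\,(u(x)-u(r))\,dx.
\]
Thus $V_h(r)=W_h(r)=0$ precisely when $h$ is orthogonal to $1$ and $u$ on $(0,r)$. In that case two integrations by parts give
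\begin{equation}\label{E:parts}
\int_0^rhk\,dx=\int_0^rW_h\,\theta_x\,dx\qquad\text{whenever }k_x=\theta\,|u_x|\text{ with }\theta\in C^1([0,r]).
\end{equation}
For $k=u^2$ we have $\theta=-2u$ and $\theta_x=2|u_x|$.

\begin{lemma}[Choice of the cut]\label{L:cut}
Let $v\not\equiv0$ be smooth, even and periodic, with $v\perp1,u,u^2$ and $v_{xx}(0)\leq0$. Then there are $b<0$, $d\in\mathbb R$ and $R\in(0,\pi)$ such that $h=v-bu-d$ satisfies
\begin{itemize}
\item[(C1)] $h(R)=V_h(R)=W_h(R)=0$;
\item[(C2)] $W_h\geq0$ and $W_h\not\equiv0$ on $[0,R]$;
\item[(C3)] $V_h\leq0$ on $[R,\pi]$.
\end{itemize}
\end{lemma}

The idea is to fit $v$ on $(0,r)$ by an affine function of $u$, in the sense of least squares, and to take the $r$ for which the slope is smallest. Fitting over growing intervals is borrowed from the recursive residuals of statistics \cite{BDE}.

\begin{proof}
For any smooth even $h$, let
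\[
C_h(r)=rW_h(r)-V_h(r)W_1(r)=\frac12\int_0^r\!\!\int_0^r(h(x)-h(y))(u(x)-u(y))\,dx\,dy,
\]
where $W_1$ corresponds to the constant function $1$. Both $W_1$ and $C_u$ are positive on $(0,\pi]$, and differentiation gives
\begin{equation}\label{E:C}
C_h'=W_h-hW_1\qquad\text{and}\qquad \Big(\frac{W_h}{W_1}\Big)'=-\frac{|u_x|\,C_h}{W_1^2}.
\end{equation}

The slope $\beta=C_v/C_u$ is continuous on $(0,\pi]$, and $\beta(\pi)=0$ because $v\perp1,u$. Its value at $r$ is an average of the quotients $(v(x)-v(y))/(u(x)-u(y))$ over $(0,r)^2$. By Cauchy's mean value theorem, therefore,
\[
\beta(0+)=v_{xx}(0)/u_{xx}(0)\geq0.
\]
Suppose that $\beta\geq0$ throughout. Then $W_v/W_1$ is nonincreasing by \eqref{E:C} and vanishes at $\pi$, so that $W_v\geq0$. But \eqref{E:parts} gives $2\int_0^\pi W_v|u_x|\,dx=\int_0^\pi vu^2\,dx=0$. Hence $W_v\equiv0$ and $v\equiv0$, which is excluded. So $\beta$ attains a negative minimum $b$ at some $R\in(0,\pi)$.

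Let $h=v-bu-d$, with $d$ chosen so that $V_h(R)=0$. The function $C_h=(\beta-b)C_u$ is nonnegative and vanishes at the interior point $R$. From $C_h(R)=0$ we get $W_h(R)=0$, and from $C_h'(R)=0$ we then get $h(R)=0$. This is (C1). By \eqref{E:C}, $W_h/W_1$ is nonincreasing, and it is strictly decreasing near $0$ because $\beta(0+)>b$. Since it vanishes at $R$, we obtain (C2), and also $W_h\leq0$ on $[R,\pi]$. On that interval $V_hW_1=rW_h-C_h\leq0$, which is (C3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:nondegeneracy}]
The function $v$ is smooth, since $\Lambda^\alpha v=(2u-c)v$. Its odd part is a multiple of $u_x$ by Proposition~\ref{P:shape}, so we may assume that $v$ is even, and we must show that $v\equiv0$. Suppose not, and choose the sign of $v$ so that $v_{xx}(0)\leq0$. The identities
\begin{equation}\label{E:range}
L1=c-2u\qquad\text{and}\qquad Lu=-u^2-a
\end{equation}
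show that $v\perp1,u,u^2$. Take $h=v-bu-d$ and $R$ from Lemma~\ref{L:cut}, and define on $[-\pi,\pi]$
\[
f=h\,\mathbf 1_{[-R,R]}\qquad\text{and}\qquad g=h-f.
\]
By (C1), $f$ and $g$ are Lipschitz, hence in $X$, and $f\perp1,u$. We shall show that
\begin{equation}\label{E:negative}
\langle Lf,f\rangle=\langle Lh,f\rangle-\langle Lf,g\rangle<0,
\end{equation}
in contradiction with \eqref{E:min}.

By \eqref{E:range}, $Lh$ differs from $bu^2$ by an affine function of $u$. Hence \eqref{E:parts} and (C2) give
\[
\langle Lh,f\rangle=b\langle u^2,f\rangle=4b\int_0^RW_h\,|u_x|\,dx<0.
\]

It remains to check that $\langle Lf,g\rangle\geq0$. By \eqref{E:Green},
\[
\langle G_\lambda f,g\rangle=\frac{2}{\lambda\sinh\lambda\pi}\int_0^Rh(x)\cosh\lambda x\,dx\,\int_R^\pi h(y)\cosh\lambda(\pi-y)\,dy.
\]
The first integral is nonnegative by \eqref{E:parts} and (C2), because
\[
\theta(x)=\lambda\,\frac{\sinh\lambda x}{x}\cdot\frac{x}{|u_x(x)|}
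\]
is smooth and nondecreasing on $[0,R]$ by \eqref{E:shape}. The second equals
\[
V_h(\pi)+\lambda\int_R^\pi V_h(y)\sinh\lambda(\pi-y)\,dy,
\]
which is nonpositive by (C3). Thus $\langle(\Lambda^\alpha+\gamma)^{-1}f,g\rangle\leq0$ for all $\gamma>0$, by \eqref{E:mixture}. The symbol of $\gamma-\gamma^2(\Lambda^\alpha+\gamma)^{-1}$ increases to $|\xi|^\alpha$ as $\gamma\to\infty$. Since $fg=0$, dominated convergence in the Fourier series yields
\[
\langle Lf,g\rangle=\langle\Lambda^\alpha f,g\rangle=-\lim_{\gamma\to\infty}\gamma^2\langle(\Lambda^\alpha+\gamma)^{-1}f,g\rangle\geq0.
\]
This proves \eqref{E:negative}.
\end{proof}

\section{Stability of local constrained minimizers}\label{S:stability}

As in \cite{HJ}, let $u(\cdot\,;c,a)\in X$ be a family of solutions of \eqref{E:profile}, defined for $(c,a)$ near $(c_0,a_0)$, and regard $M$ and $P$ along it as functions of $(c,a)$. We need the family to be differentiable only at $(c_0,a_0)$, and its other members need not be minimizers. We write $u_0=u(\cdot\,;c_0,a_0)$, let $E_0$ and $L_0$ be the corresponding $E$ and $L$, and set
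\[
\rho(w)=\min_{x_0\in\mathbb R}\|w-u_0(\cdot-x_0)\|_X.
\]

\begin{theorem}[Orbital stability]\label{T:stability}
Let $1/3<\alpha\leq2$ and $T>0$. Suppose that $u_0$ is a local constrained minimizer and that the matrix
\begin{equation}\label{E:matrix}
\begin{pmatrix}M_a&P_a\\ M_c&P_c\end{pmatrix}
\end{equation}
is nonsingular at $(c_0,a_0)$. Then there are $\varepsilon,C>0$ with the following property. If $\|\phi\|_X\leq\varepsilon$, then any solution $w$ of \eqref{E:KdV} on an interval $[0,t_*)$ with $w(\cdot,0)=u_0+\phi$ continues to all $t>0$, and
\[
\sup_{t>0}\,\inf_{x_0\in\mathbb R}\|w(\cdot,t)-u_0(\cdot-x_0)\|_X\leq C\|\phi\|_X.
\]
If \eqref{E:KdV} is well-posed in $X$, the continuation is a solution in the sense of Remark~\ref{R:solutions}. Without that assumption it is a distributional solution, weakly continuous in $X$.
\end{theorem}

This is \cite[Theorem~4.1]{HJ}, where well-posedness is a standing assumption. The restriction $c_0\neq0$ made there is not needed. Note that $u_0$ is not constant, since otherwise the second column of \eqref{E:matrix} would be $u_0$ times the first. So the preceding sections apply to $u_0$.

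The rest of the proof follows known lines. Adding the squares of the constraints to the Lyapunov functional is a device used, for example, in \cite{Chiron}, which traces it to earlier work, and for periodic waves in \cite{ANP}.

\begin{lemma}[Penalized second variation]\label{L:penalty}
Under the hypotheses of Theorem~\ref{T:stability}, there is $N>0$ such that
\[
\langle L_0f,f\rangle+N\big(\langle f,1\rangle^2+\langle f,u_0\rangle^2\big)\geq N^{-1}\|f\|_X^2\qquad\text{whenever }(f,u_{0x})_X=0.
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for each $N=n$ at some $f_n$ with $\|f_n\|_X=1$ and $(f_n,u_{0x})_X=0$. Along a subsequence, $f_n\to f$ weakly in $X$ and strongly in $L^2$. The numbers
\[
\langle L_0f_n,f_n\rangle=1+\int_0^T(c_0-1-2u_0)f_n^2\,dx
\]
are bounded, so $f\perp1,u_0$. Their limit is at most $0$, so $f\neq0$ and, as $\|f\|_X\leq1$, also $\langle L_0f,f\rangle\leq0$. By \eqref{E:min}, $f$ minimizes the quadratic form on $\{1,u_0\}^\perp$. Hence $L_0f=\nu_1+\nu_2u_0$ for some $\nu_1,\nu_2\in\mathbb R$.

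Differentiating \eqref{E:profile} at $(c_0,a_0)$ gives $L_0u_a=-1$ and $L_0u_c=-u_0$. Pairing $L_0f$ with $u_a$ and $u_c$, we find that
\[
\nu_1M_a+\nu_2P_a=-\langle f,1\rangle=0\qquad\text{and}\qquad\nu_1M_c+\nu_2P_c=-\langle f,u_0\rangle=0.
\]
Since \eqref{E:matrix} is nonsingular, $L_0f=0$. By Proposition~\ref{P:nondegeneracy}, $f$ is a multiple of $u_{0x}$. This is impossible, because $f\neq0$ and $(f,u_{0x})_X=0$.
\end{proof}

With this $N$, define the translation invariant functional
\[
F(w)=E_0(w)-E_0(u_0)+\frac N2\big((M(w)-M(u_0))^2+(P(w)-P(u_0))^2\big).
\]

\begin{proposition}[Coercivity]\label{P:coercive}
Under the hypotheses of Theorem~\ref{T:stability}, there are $\delta>0$ and $\kappa\in(0,1)$ such that
\[
\kappa\rho(w)^2\leq F(w)\leq\kappa^{-1}\rho(w)^2\qquad\text{whenever }\rho(w)\leq\delta.
\]
\end{proposition}

\begin{proof}
Translate $w$ so that $f=w-u_0$ has $\|f\|_X=\rho(w)$. The first order condition for this minimum is $(f,u_{0x})_X=0$. By \eqref{E:Taylor} and the embedding $X\subset L^3$,
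\[
2F(w)=\langle L_0f,f\rangle+N\big(\langle f,1\rangle^2+\langle f,u_0\rangle^2\big)+O(\|f\|_X^3).
\]
The upper bound is immediate, and the lower bound follows from Lemma~\ref{L:penalty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stability}]
Let $t\mapsto w(t)$ be any continuous curve in $X$ along which $H$, $P$ and $M$ are constant, with $\rho(w(0))<\kappa\delta$. Then $F$ is constant along it. As long as $\rho(w(t))\leq\delta$, Proposition~\ref{P:coercive} gives
\begin{equation}\label{E:bound}
\rho(w(t))\leq\kappa^{-1}\rho(w(0))<\delta.
\end{equation}
By continuity, \eqref{E:bound} holds for as long as the curve is defined. Take $\varepsilon<\kappa^2\delta$ and $C=\kappa^{-2}$. Since $\rho(u_0+\phi)\leq\|\phi\|_X$, the asserted bound holds on $[0,t_*)$, and $w$ is bounded in $X$. If \eqref{E:KdV} is well-posed in $X$, then $w$ extends by time steps of a fixed length, \eqref{E:bound} persists, and the proof is complete.

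Without well-posedness, we continue $w$ past $t_*<\infty$ by Galerkin's method. Since $w_t$ is bounded in $H^{-2}_{per}$, $w(t)$ has a weak limit $w_*$ in $X$ as $t\to t_*$. The orbit of $u_0$ is compact, so $\rho$ is weakly lower semicontinuous and $\rho(w_*)\leq\kappa^{-1}\|\phi\|_X<\kappa\delta$. Let $\Pi_n$ be the projection onto frequencies $|\xi|\leq n$. The ordinary differential equation
\[
\partial_tw_n=\partial_x\Pi_n(\Lambda^\alpha w_n-w_n^2),\qquad w_n(t_*)=\Pi_nw_*,
\]
conserves $H$, $P$ and $M$, and so has a global solution. For large $n$, \eqref{E:bound} gives $\rho(w_n(t))\leq\kappa^{-1}\rho(\Pi_nw_*)$ for all $t\geq t_*$. Thus $w_n$ is bounded in $X$ and $\partial_tw_n$ is bounded in $H^{-2}_{per}$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in $t$. The limit solves \eqref{E:KdV} in the sense of distributions, is weakly continuous in $X$, equals $w_*$ at $t_*$, and satisfies $\rho\leq\kappa^{-2}\|\phi\|_X$.
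\end{proof}

\end{document}
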